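\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}

\title{Chirotropical Grassmannians beyond finite cluster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The totally positive part of the tropical Grassmannian is cut out by the three-term Pl\"ucker relations. We settle the question, going back to Cachazo, Early and Zhang, of when the same holds for all other sign patterns of the real Grassmannian. Antolini and Early proved it for $\Gr(3,n)$ with $n\le 8$ and disproved it for $\Gr(4,8)$. We show that it fails for $\Gr(3,9)$, and in fact for every Grassmannian of infinite cluster type.

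As a first application we show that failure is typical. For fixed $k\ge 3$ and the sign pattern of a random point of $\Gr(k,\RR^n)$, the three-term relations cut out a set of dimension of order $n^{k-1}$ with probability exponentially close to one, whereas the tropical Grassmannian has dimension linear in $n$. As a second application we show that already for $k=3$ the statement cannot be repaired by adding relations of bounded degree, even after restricting to points of the tropical Grassmannian.
\end{abstract}

\section{Introduction}

The tropical Grassmannian of Speyer and Sturmfels \cite{SS04} is the tropicalization $\trop(J_{k,n})$ of the Pl\"ucker ideal. Tropicalizing only the three-term Pl\"ucker relations gives a much larger set, the Dressian \cite{HJJS}. The difference disappears in the presence of total positivity: the positive Dressian equals the positive tropical Grassmannian \cite{SW05} for all $k$ and $n$, by theorems of Speyer--Williams \cite{SW21} and Arkani-Hamed--Lam--Spradlin \cite{ALS}.

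In this paper we are concerned with the other sign patterns. Let $2\le k\le n-2$. By a {\bf chirotope} we always mean a realizable uniform one, {\it i.e.} the vector $\chi$ of signs of the maximal minors of a real $k\times n$ matrix none of whose maximal minors vanishes. Two polyhedral sets are attached to $\chi$, see \S\ref{sec:signed}:
\begin{itemize}
\item[S1] The {\bf chirotropical Grassmannian} $\trop^\chi(J_{k,n})\subset\trop(J_{k,n})$ consists of the weight vectors for which the initial form of every nonzero element of $J_{k,n}$ has terms of both signs with respect to $\chi$.
\item[S2] The {\bf chirotropical Dressian} $\Dr^\chi(k,n)$ is obtained by imposing this condition on the three-term relations only.
\end{itemize}
Signed tropicalizations of this kind were introduced by Cachazo, Early and Zhang \cite{CEZ} in their study of generalized biadjoint scalar amplitudes, where chirotopes play the role of color orderings. Only S2 is easy to compute, and their work raises the question whether S1 and S2 agree.

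\medskip
{\bf Known cases.} Antolini and Early \cite{AE} proved by computation that the two sets agree for all chirotopes when $k=3$ and $n=6,7,8$. They also showed that equality fails for $(k,n)=(4,8)$. This leaves the case of rank three, that is, of line arrangements, which is the main case studied in \cite{CEZ,AE}.

There are several reasonable variants of S1. One may use valuations of real Puiseux matrices, which gives a subset of $\trop^\chi(J_{k,n})$, or the intersection $\Dr^\chi(k,n)\cap\trop(J_{k,n})$, which gives a superset. All variants are contained in $\trop(J_{k,n})$, so our main result applies to each of them. Recall that $\Gr(k,n)$ is of {\bf finite cluster type} if and only if $(k-2)(n-k-2)\le 3$ \cite{Sco06}.

\begin{Theorem}\label{thm:main}
If $(k-2)(n-k-2)\ge 4$, then there are a chirotope $\chi$ and a $0/1$-vector in $\Dr^\chi(k,n)$ that does not lie in $\trop(J_{k,n})$. In particular, for every $n\ge 9$ there is a chirotope with $\trop^\chi(J_{3,n})\ne\Dr^\chi(3,n)$.
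\end{Theorem}

Together with the positive results of \cite{SS04,AE} this decides every pair $(k,n)$.

\begin{Corollary}\label{cor:main}
The inclusion $\Dr^\chi(k,n)\subset\trop(J_{k,n})$ holds for all chirotopes $\chi$ if and only if $\Gr(k,n)$ is of finite cluster type.
\end{Corollary}

{\bf Simplicial regions.} The proof is elementary. Sparse paving matroids are known to give large coordinate orthants in the unsigned Dressian \cite{HJJS,JS17}. We observe that such an orthant lies in $\Dr^\chi(k,n)$ when its coordinates index simplicial regions of a hyperplane arrangement with chirotope $\chi$. These regions are the mutations of oriented matroid theory \cite{RS88,OM}. It then suffices to perturb the configuration of a classical incidence theorem.

\subsection{Applications}

{\bf Random configurations.} The chirotopes in Theorem~\ref{thm:main} are specially built, and one might hope that they are rare. The opposite is true for the rotation invariant probability measure on the real Grassmannian.

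\begin{Theorem}\label{thm:random}
For every $k\ge 3$ there is a constant $c>0$ such that for all large $n$ the chirotope $\chi$ of a random point of $\Gr(k,\RR^n)$ satisfies
\[
\dim\Dr^\chi(k,n)\ge c\,n^{k-1}
\]
with probability at least $1-e^{-cn}$. In particular, with at least this probability $\Dr^\chi(k,n)\not\subset\trop(J_{k,n})$.
\end{Theorem}

The exponent is optimal, as the dimension of the whole Dressian has order $n^{k-1}$ \cite{JS17}.

\medskip
{\bf Relations of bounded degree.} A second hope is that S1 and S2 agree on $\trop(J_{k,n})$, perhaps after a few more types of relations are added to the definition of S2. This also fails in rank three.

\begin{Theorem}\label{thm:degree}
For every $n\ge 18$ there are a chirotope $\chi$ and a vector $w\in\trop(J_{3,n})$ with entries in $\{0,1,2\}$ such that $w\notin\trop^\chi(J_{3,n})$, although $\init_w(f)$ has terms of both signs with respect to $\chi$ for every nonzero $f\in J_{3,n}$ of degree less than $n/3-1$.
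\end{Theorem}

The certificate for $w\notin\trop^\chi(J_{3,n})$ comes from multiplying instances of Menelaus' theorem over a triangulated sphere. This source of incidence theorems is due to Richter-Gebert \cite{RG06}, see also \cite{FP}, and it is closely related to biquadratic final polynomials \cite{BR90}. The closest earlier result we know is the infinite family of minimal non-realizable oriented matroids of rank three of Bokowski and Sturmfels \cite{BS89}. In our setting the signs and the valuations are each realizable, and only their combination is not.

\subsection{Structure of the paper}
In \S\ref{sec:init} we fix notation for initial forms and signed tropicalization. In \S\ref{sec:orthants} we construct orthants in chirotropical Dressians and prove the main result. Theorem~\ref{thm:random} is proved in \S\ref{sec:random} and Theorem~\ref{thm:degree} in \S\ref{sec:degree}.

\section{Initial forms and signs}\label{sec:init}

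Let $J_{k,n}\subset\RR[p_I: I\in\binom{[n]}{k}]$ be the ideal of all relations among the maximal minors $p_I(A)$ of a $k\times n$ matrix $A$. For a sequence $i_1,\dots,i_k$ of distinct indices we write $[i_1\cdots i_k]=\pm p_{\{i_1,\dots,i_k\}}$, with the sign of the sorting permutation. The {\bf three-term relations} are
\begin{equation}\label{eq:three}
[Sij][Slm]-[Sil][Sjm]+[Sim][Sjl]\in J_{k,n},
\end{equation}
where $S$ is a sequence of $k-2$ distinct indices and $i,j,l,m$ are four further indices.

\subsection{The tropical Grassmannian}

For $w\in\RR^{\binom nk}$ the {\bf initial form} $\init_w(f)$ of a nonzero Laurent polynomial $f$ is the sum of its terms of minimal $w$-weight. The {\bf tropical Grassmannian} $\trop(J_{k,n})$ is the set of $w$ such that $\init_w(f)$ has at least two terms for all nonzero $f\in J_{k,n}$. We need two standard facts \cite[Chapter 3]{MS15}. First, $\trop(J_{k,n})$ is the support of a fan of dimension $k(n-k)+1$. Second, each of its rational points is the vector of valuations of the maximal minors of a matrix over the complex Puiseux series in a variable $t$.

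For a matrix $A$ we denote by $Z(A)\subset\binom{[n]}{k}$ the family of those $I$ with $p_I(A)=0$. The standard basis vectors of $\RR^{\binom nk}$ are denoted $e_I$.

\begin{Lemma}\label{lem:residue}
Let $\cS\subsetneq\binom{[n]}k$. If $\sum_{I\in\cS}e_I\in\trop(J_{k,n})$, then $\cS=Z(B)$ for some complex $k\times n$ matrix $B$.
\end{Lemma}
\begin{proof}
Take a Pl\"ucker vector over the Puiseux series with these valuations. Its constant term is a nonzero complex solution of the Pl\"ucker relations, and its vanishing coordinates are those in $\cS$.
\end{proof}

\subsection{Signed tropicalization}\label{sec:signed}

A sign vector $\chi\in\{\pm1\}^{\binom nk}$ assigns a sign to every real Laurent monomial by $\chi(c\prod p_I^{m_I})=\sgn(c)\prod\chi_I^{m_I}$. We call a nonzero polynomial {\bf $\chi$-definite} if all its terms have the same sign.

\begin{Definition}
The set $\trop^\chi(J_{k,n})$ consists of all $w$ such that $\init_w(f)$ is not $\chi$-definite for any nonzero $f\in J_{k,n}$. The set $\Dr^\chi(k,n)$ consists of all $w$ such that $\init_w(f)$ is not $\chi$-definite for any relation $f$ of the form \eqref{eq:three}.
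\end{Definition}

Thus $\trop^\chi(J_{k,n})$ is the totally positive part, in the sense of \cite{SW05}, of the tropicalization of the ideal obtained from $J_{k,n}$ by $p_I\mapsto\chi_Ip_I$. A single term is $\chi$-definite, so $\trop^\chi(J_{k,n})\subset\trop(J_{k,n})$. Let $\KK$ be the field of real Puiseux series, ordered by the sign of the leading coefficient.

\begin{Lemma}\label{lem:witness}
Let $0\ne f\in J_{k,n}$. Suppose that a matrix $A$ over $\KK$ satisfies $\sgn p_I(A)=\chi_I$ and $\val p_I(A)=w_I$ for all $p_I$ occurring in $f$. Then $\init_w(f)$ is not $\chi$-definite.
\end{Lemma}
\begin{proof}
As $f$ vanishes on the minors of $A$, the form $\init_w(f)$ vanishes on their leading coefficients. These are real numbers with signs $\chi_I$.
\end{proof}

\section{Orthants in chirotropical Dressians}\label{sec:orthants}

\subsection{Simplicial sets}

\begin{Definition}
A $k$-subset $T\subset[n]$ is {\bf simplicial} for a chirotope $\chi$ if
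\begin{equation}\label{eq:simplicial}
\chi([Sil][Sjm])=\chi([Sim][Sjl])
\end{equation}
whenever $T=S\sqcup\{i,j\}$ and $l,m\notin T$ are distinct. A family $\cT\subset\binom{[n]}k$ is {\bf sparse} if any two of its members have at most $k-2$ elements in common.
\end{Definition}

In words, $T$ is simplicial if in every three-term relation involving $p_T$ the other two terms have opposite signs. The name is explained by Lemma~\ref{lem:regions}.

\begin{Proposition}\label{prop:orthant}
Let $\cT$ be a sparse family of simplicial sets for a chirotope $\chi$. Then $\Dr^\chi(k,n)$ contains the orthant $\sum_{T\in\cT}\RR_{\ge0}\,e_T$.
\end{Proposition}
\begin{proof}
Let $w$ be in the orthant and let $f$ be a relation \eqref{eq:three}. Two variables in different terms of $f$ have $k-1$ indices in common. Hence at most one term has positive weight, and the others have weight zero. If no term has positive weight, then $\init_w(f)=f$. This is not $\chi$-definite because it vanishes at a real point with signs $\chi$. Otherwise the term of positive weight contains some $p_T$ with $T\in\cT$, and $\init_w(f)$ is the sum of the other two terms. They have opposite signs.
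\end{proof}

\begin{Lemma}\label{lem:perturb}
Let $A_0$ be a real $k\times n$ matrix such that $Z(A_0)$ is sparse. Let $\chi$ be a chirotope with $\chi_I=\sgn p_I(A_0)$ for all $I\notin Z(A_0)$, for instance that of a small generic perturbation of $A_0$. Then every member of $Z(A_0)$ is simplicial for $\chi$.
\end{Lemma}
\begin{proof}
If $[Sij]$ vanishes at $A_0$, then $[Sil][Sjm]=[Sim][Sjl]$ at $A_0$. None of these four minors vanishes, by sparseness. Taking signs gives \eqref{eq:simplicial}.
\end{proof}

\subsection{Incidence theorems}

We call a pair $(A_0,T_0)$ an {\bf incidence theorem of size $(k,n-k)$} if $A_0$ is a real $k\times n$ matrix, $Z(A_0)$ is sparse, $T_0\in Z(A_0)$, and there is no complex $k\times n$ matrix $B$ with $Z(B)=Z(A_0)\setminus\{T_0\}$.

\begin{Lemma}\label{lem:grow}
If there is an incidence theorem of size $(k,r)$, then there are incidence theorems of sizes $(k,r+1)$, $(r,k)$ and $(k+1,r)$.
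\end{Lemma}
\begin{proof}
Any $k-1$ columns of $A_0$ are independent, since otherwise they would lie in two members of $Z(A_0)$. So appending a generic column does not change $Z(A_0)$. A matrix $B$ contradicting the definition for the enlarged pair would give one for the original pair by deleting its last column. This gives size $(k,r+1)$.

Now pass from a matrix of rank $k$ to a matrix whose rows form a basis of its kernel. Up to signs and a common scalar, this replaces $p_I$ by the coordinate with the complementary index set. Taking complements preserves sparseness. Applying this operation to $A_0$, and to a hypothetical $B$, gives size $(r,k)$. The last size is obtained by combining the first two constructions.
\end{proof}

\subsection{Proof of the main result}

We begin with the smallest case in rank three.

\begin{Example}\label{exp:pappus}
Consider
\[
A_0=\begin{pmatrix}1&1&1&1&1&1&1&1&1\\0&2&6&0&2&6&1&3&4\\0&0&0&2&2&2&1&1&1\end{pmatrix}.
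\]
The columns are nine points on three horizontal lines of the affine plane. Three points $(a,0)$, $(b,2)$ and $(c,1)$ are collinear exactly when $a+b=2c$. Hence
\[
Z(A_0)=\{123,\ 456,\ 789,\ 157,\ 247,\ 168,\ 348,\ 269,\ 359\},
\]
which is sparse. Suppose that the collinear triples of a complex configuration were exactly these, except for $789$. Then the points $7,8,9$ would be the intersections $15\cap24$, $16\cap34$ and $26\cap35$. They are collinear by Pappus' theorem, a contradiction. So $(A_0,789)$ is an incidence theorem of size $(3,6)$. For the chirotope $\chi$ of any small generic perturbation of $A_0$, the proof below shows
\[
e_{123}+e_{456}+e_{157}+e_{247}+e_{168}+e_{348}+e_{269}+e_{359}\in\Dr^\chi(3,9)\setminus\trop(J_{3,9}).
\]
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first exhibit an incidence theorem of size $(4,4)$. Take four lines through a point of $\mathbb P^3(\RR)$, no three of them coplanar, and two generic points on each line. The coplanar quadruples are exactly the six unions of two of the four pairs, and they form a sparse family. Any five of them are the non-bases of the V\'amos matroid, which is not representable over any field \cite{Oxley}.

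If $(k-2)(n-k-2)\ge4$, then $(k,n-k)$ is componentwise at least one of $(3,6)$, $(4,4)$ and $(6,3)$. By Example~\ref{exp:pappus} and Lemma~\ref{lem:grow} there is an incidence theorem $(A_0,T_0)$ of size $(k,n-k)$. Let $\chi$ be the chirotope of a small generic perturbation of $A_0$, and put
\[
w=\sum_{T\in Z(A_0)\setminus\{T_0\}}e_T .
\]
Then $w\in\Dr^\chi(k,n)$ by Lemma~\ref{lem:perturb} and Proposition~\ref{prop:orthant}, while $w\notin\trop(J_{k,n})$ by Lemma~\ref{lem:residue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In infinite type we apply Theorem~\ref{thm:main}. The duality $\Gr(k,n)\cong\Gr(n-k,n)$ preserves chirotopes and three-term relations, so in finite type we may assume that $k=2$, or that $k=3$ and $6\le n\le8$. For $k=2$ the whole Dressian equals $\trop(J_{2,n})$ by \cite{SS04}. For $k=3$ the inclusion follows from the theorem of \cite{AE} quoted in the introduction.
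\end{proof}

\section{Application I: Random configurations}\label{sec:random}

Fix $k\ge3$. All implied constants in this section depend only on $k$. Let $A$ be a real $k\times n$ matrix with columns $a_1,\dots,a_n$ and without vanishing maximal minors. We denote by $N(A)$ the number of simplicial sets of its chirotope.

\begin{Lemma}\label{lem:regions}
A set $T$ is simplicial if and only if there are signs $\eta_i$, $i\in T$, such that the cone
\[
C=\{x\in\RR^k:\eta_i\langle a_i,x\rangle>0\text{ for all }i\in T\}
\]
is a region of the arrangement of hyperplanes $a_1^\perp,\dots,a_n^\perp$.
\end{Lemma}
\begin{proof}
For $l\notin T$ write $a_l=\sum_{i\in T}c_{il}a_i$. If $T=S\sqcup\{i,j\}$, then Cramer's rule gives $c_{jl}=[Sil]/[Sij]$ and $c_{il}=-[Sjl]/[Sij]$. Thus \eqref{eq:simplicial} says that all $2\times2$ minors of the matrix $(\sgn c_{il})$ vanish. Equivalently, there are signs $\eta_i$ such that for each $l$ the sign of $\eta_ic_{il}$ is independent of $i$. This is the condition for $a_l^\perp$ to miss $C$.
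\end{proof}

\begin{Lemma}\label{lem:two}
Every $(k-1)$-set lies in at most two simplicial sets. Consequently there is a sparse family of at least $N(A)/(k+1)$ simplicial sets.
\end{Lemma}
\begin{proof}
If $Sij$, $Sil$ and $Sim$ were all simplicial, then any two of the three terms of \eqref{eq:three} would have opposite signs, which is impossible. So a simplicial set shares $k-1$ elements with at most $k$ other ones, and we may choose the family greedily.
\end{proof}

\begin{Lemma}\label{lem:difference}
Replacing one column of $A$ changes $N(A)$ by $O(n^{k-2})$.
\end{Lemma}
\begin{proof}
It suffices to compare $A$ with the matrix $A'$ obtained by deleting a column $a_l$. By Lemma~\ref{lem:two}, at most $2\binom{n-1}{k-2}$ simplicial sets of $A$ contain $l$. All the others are simplicial for $A'$.

Conversely, let $T$ be simplicial for $A'$ but not for $A$. Then $a_l^\perp$ meets the region $C$ given by Lemma~\ref{lem:regions} for $A'$. The intersection $C\cap a_l^\perp$ is a region of the arrangement induced on $a_l^\perp$. It determines $C$, and hence $T$. An arrangement of $n-1$ linear hyperplanes in $\RR^{k-1}$ has at most $2\sum_{i=0}^{k-2}\binom{n-2}{i}$ regions, which proves the claim.
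\end{proof}

From now on the columns of $A$ are independent standard Gaussian vectors. The row space of $A$ is then distributed according to the rotation invariant measure, and almost surely no maximal minor vanishes. Estimates like the next one are classical in stochastic geometry, see \cite{Miles} for $k=3$. We include a direct proof.

\begin{Lemma}\label{lem:mean}
There is a constant $c_0>0$ such that $\mathbb E\,N(A)\ge c_0n^{k-1}$ for all large $n$.
\end{Lemma}
\begin{proof}
By symmetry it suffices to show that $T=\{1,\dots,k\}$ is simplicial with probability at least a positive constant times $1/n$. Fix a compact set of linearly independent tuples $(a_1,\dots,a_{k-1})$ with nonempty interior, and condition on a tuple in this set. Let $\nu$ be a unit normal to its span. The vectors
\[
-\sum_{i<k}r_ia_i+s\nu,\qquad 1\le r_i\le2,\quad 0<s<1/n,
\]
form a uniformly bounded set whose volume has order $1/n$. So $a_k$ has this form with probability at least $c_1/n$, for a constant $c_1>0$. Condition on such an $a_k$.

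For $l>k$ write $a_l=\sum_{i<k}y_ia_i+y\nu$. Then
\[
a_l=\sum_{i<k}\Big(y_i+\frac{r_iy}{s}\Big)a_i+\frac ys\,a_k .
\]
If $n|y|>\max_i|y_i|$, then all these coefficients have the sign of $y$. The variable $y$ is standard normal and independent of $(y_i)$, and $\mathbb E\max_i|y_i|$ is uniformly bounded. So the inequality fails with probability at most $c_2/n$. With probability at least $(1-c_2/n)^{n-k}$ it holds for all $l>k$, and this quantity is bounded away from zero for large $n$. In that event $T$ is simplicial by Lemma~\ref{lem:regions}, with all $\eta_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We use McDiarmid's inequality \cite{McD}: if a function $N$ of $n$ independent random variables changes by at most $D$ when one of them is changed, then
\[
\mathbb P(N\le\mathbb EN-u)\le\exp\big(-2u^2/(nD^2)\big)\qquad\text{for all }u>0.
\]
By Lemma~\ref{lem:difference} we may take $D=O(n^{k-2})$, and we put $u=c_0n^{k-1}/2$. With Lemma~\ref{lem:mean} we obtain $N(A)\ge c_0n^{k-1}/2$ with probability at least $1-e^{-c_3n}$, for a constant $c_3>0$. In that event Lemma~\ref{lem:two} and Proposition~\ref{prop:orthant} give an orthant of dimension at least $c_0n^{k-1}/(2k+2)$ in $\Dr^\chi(k,n)$. As $k\ge3$, this exceeds $\dim\trop(J_{k,n})=k(n-k)+1$ for large $n$.
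\end{proof}

\section{Application II: Relations of bounded degree}\label{sec:degree}

In this section $k=3$ and $n\ge18$. We describe the rational points of $\trop^\chi(J_{3,n})$ in the interior of one orthant as in Proposition~\ref{prop:orthant}.

\subsection{The configuration of a triangulated sphere}

Let $m=\lfloor(n-2)/4\rfloor\ge4$, and let $\Sigma$ be the boundary of the bipyramid over an $m$-gon. It is a triangulated sphere with $m+2$ vertices and $3m$ edges in which every $3$-cycle bounds a face. We identify the set $E$ of its vertices and edges with a subset of $[n]$. Note that $|E|=4m+2\ge n-3$.

Choose generic vectors $a_v\in\RR^3$ for the vertices $v$ and for the indices outside $E$. For an edge $uv$ with $u<v$ put $a_{uv}=a_u-a_v$. Let $A_0$ be the resulting matrix. By genericity, three columns are dependent only if they are dependent as formal linear combinations of the $a_v$. Hence $\cT:=Z(A_0)$ consists of
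\begin{itemize}
\item the {\bf edge triples} $\{u,v,uv\}$, one for each edge of $\Sigma$;
\item the {\bf face triples} $\{uv,vz,zu\}$, one for each face of $\Sigma$.
\end{itemize}
This family is sparse. Let $\mathfrak m\subset\KK$ be the set of series of positive valuation, including zero.

\begin{Lemma}\label{lem:lift}
Let $\cS\subsetneq\cT$ and let $\zeta_T\in\mathfrak m$ for $T\in\cS$. Then there is a matrix $A\equiv A_0\pmod{\mathfrak m}$ with $p_T(A)=\zeta_T$ for all $T\in\cS$.
\end{Lemma}
\begin{proof}
We use induction on $|\cS|$, starting with $A=A_0$ for $\cS=\varnothing$. Every edge of $\Sigma$ lies in exactly three members of $\cT$, and every member of $\cT$ contains an edge. Suppose that each edge lay in none or in three members of $\cS$. Since any two faces are joined by a chain of adjacent faces, $\cS$ would be empty or equal to $\cT$. So for $\cS\ne\varnothing$ some edge $q$ lies in exactly one or two members of $\cS$.

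By induction we may solve the equations for the members of $\cS$ that do not contain $q$. Now add a vector $\delta$ to column $q$, which does not affect those equations. The remaining one or two equations are linear in $\delta$, with right hand sides in $\mathfrak m$. Modulo $\mathfrak m$, their coefficient vectors define the lines spanned by the corresponding triples of $A_0$. If there are two such lines, then they are distinct by sparseness. So the coefficient vectors are independent modulo $\mathfrak m$, and there is a solution $\delta\in\mathfrak m^3$.
\end{proof}

\begin{Lemma}\label{lem:identity}
There are Laurent monomials $M_T=\pm p_T\cdot U_T$ for $T\in\cT$, where $U_T$ involves only variables $p_I$ with $I\notin\cT$, such that
\begin{equation}\label{eq:identity}
\prod_{T\text{ face triple}}(1+M_T)=\prod_{T\text{ edge triple}}(1+M_T)
\end{equation}
as rational functions of a $3\times n$ matrix.
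\end{Lemma}
\begin{proof}
Orient $\Sigma$. For each face choose a positive labeling $u,v,z$ of its vertices, and put $a=uv$, $b=vz$ and $c=zu$. To its directed edges $u\to v$, $v\to z$ and $z\to u$ we attach the ratios
\[
\frac{[acu]}{[acv]},\qquad\frac{[bav]}{[baz]},\qquad\frac{[caz]}{[cau]},
\]
respectively. By \eqref{eq:three} their product is
\[
\frac{[abv][acz]}{[abz][acv]}=1+\frac{[abc][avz]}{[abz][acv]}.
\]
This defines $M_T$ for the face triple $T=\{a,b,c\}$.

An edge $q=uv$ is traversed in opposite directions by its two faces. The two ratios attached to it have the form $[qxu]/[qxv]$ and $[qyv]/[qyu]$, where $x\ne q$ is an edge of the first face and $y\ne q$ is an edge of the second. Again by \eqref{eq:three}, their product is
\[
\frac{[qxu][qyv]}{[qxv][qyu]}=1+\frac{[quv][qxy]}{[qxv][qyu]}.
\]
This defines $M_T$ for the edge triple $T=\{u,v,q\}$. Both sides of \eqref{eq:identity} are now the product of all the ratios.

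It remains to check the variables of $U_T$. A triple of two edges and one vertex is never in $\cT$. The triple $\{a,v,z\}$ is not in $\cT$ because $a\ne vz$. The triple $\{q,x,y\}$ is not in $\cT$ because $y$ does not lie on the face containing $q$ and $x$.
\end{proof}

\subsection{Signs and valuations}

Let $\chi$ be any sign vector with $\chi_I=\sgn p_I(A_0)$ for $I\notin\cT$. Put $Y_T=M_T$ for face triples and $Y_T=-M_T$ for edge triples, and let $\varepsilon_T=\chi(Y_T)$. Changing $\chi_T$ changes $\varepsilon_T$ and no other entry of $\varepsilon$. So each $\varepsilon\in\{\pm1\}^{\cT}$ arises from exactly one such $\chi$.

\begin{Proposition}\label{prop:exact}
Let $w=\sum_{T\in\cT}w_Te_T$ with all $w_T\in\mathbb Q_{>0}$, and let $\cT_w\subset\cT$ be the set where $w_T$ takes its minimal value $\mu$. The following are equivalent:
\begin{enumerate}
\item[(i)] $w\in\trop^\chi(J_{3,n})$;
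\item[(ii)] $\varepsilon$ takes both signs on $\cT_w$;
\item[(iii)] some matrix over $\KK$ has maximal minors with signs $\chi$ and valuations $w$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Let $g$ be the left hand side of \eqref{eq:identity} minus the right hand side, viewed as a Laurent polynomial in the $p_I$. The constant terms cancel. The $M_T$ are distinct monomials of weights $w_T>0$, and any product of two or more of them has weight greater than $\mu$. Hence
\[
\init_w(g)=\sum_{T\in\cT_w}Y_T .
\]
A suitable monomial multiple of $g$ lies in $J_{3,n}$. If (ii) fails, then its initial form is $\chi$-definite.

(ii)$\Rightarrow$(iii). Choose $T_0,T_1\in\cT_w$ with $\varepsilon_{T_0}=-\varepsilon_{T_1}$. Apply Lemma~\ref{lem:lift} to $\cS=\cT\setminus\{T_0\}$ and $\zeta_T=\chi_Tc_Tt^{w_T}$, where the $c_T$ are positive real numbers. All minors of the resulting matrix $A$ have the required sign and valuation, except possibly $p_{T_0}(A)$.

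For $T\ne T_0$ the leading term of $Y_T(A)$ is $\varepsilon_Tc_T|U_T(A_0)|\,t^{w_T}$. Solving \eqref{eq:identity} for $1+M_{T_0}$ gives
\[
Y_{T_0}(A)=-\Big(\sum_{T\in\cT_w\setminus\{T_0\}}\varepsilon_Tc_T|U_T(A_0)|\Big)t^{\mu}+\text{terms of higher order}.
\]
Take $c_{T_1}$ large and all other $c_T$ equal to one. Then $Y_{T_0}(A)$ has valuation $\mu$ and sign $-\varepsilon_{T_1}=\varepsilon_{T_0}$. So $p_{T_0}(A)$ has valuation $w_{T_0}$ and sign $\chi_{T_0}$.

(iii)$\Rightarrow$(i) is Lemma~\ref{lem:witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Fix $T_0\in\cT$. Choose $\chi$ such that $\varepsilon_{T_0}=-1$ and $\varepsilon_T=1$ for all $T\ne T_0$. By Proposition~\ref{prop:exact}, applied to the vector $\sum_{T\in\cT}e_T$, the signs $\chi$ are realized over $\KK$. Truncating the entries at a high order and substituting a small positive number for $t$ realizes them over $\RR$. So $\chi$ is a chirotope.

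Now let $w=e_{T_0}+\sum_{T\in\cT}e_T$. Then $\cT_w=\cT\setminus\{T_0\}$, so $w\notin\trop^\chi(J_{3,n})$ by Proposition~\ref{prop:exact}. The same proposition, applied to a sign vector for which $\varepsilon$ takes both signs on $\cT_w$, shows that $w\in\trop(J_{3,n})$.

Finally let $0\ne f\in J_{3,n}$ have degree $d<n/3-1$, so that $3d<|E|$. The ideal $J_{3,n}$ is homogeneous for the $\mathbb Z^n$-grading by columns. The form $\init_w(f)$ is the sum of the initial forms of some homogeneous components of $f$, and these have no monomials in common. So we may assume that $f$ is $\mathbb Z^n$-homogeneous.

Then at most $3d$ indices occur in $f$, and hence some $q\in E$ does not occur. The family $\cS=\{T\in\cT:q\notin T\}$ is a proper subfamily of $\cT$. Apply Lemma~\ref{lem:lift} to it with $\zeta_T=\chi_Tt^{w_T}$. We obtain a matrix over $\KK$ whose minors $p_I$ have signs $\chi_I$ and valuations $w_I$ whenever $q\notin I$. By Lemma~\ref{lem:witness}, $\init_w(f)$ is not $\chi$-definite.
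\end{proof}

\begin{Remark}
If $n\equiv2\pmod4$, then $E=[n]$. The last paragraph then shows that the pair $(\chi,w)$ becomes realizable over $\KK$ after deleting any single element. So the chirotropical Grassmannians of rank three cannot be characterized by finitely many forbidden restrictions, even among pairs in which $\chi$ and $w$ are separately realizable.
\end{Remark}

\end{document}
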